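\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}

\title[Free subalgebras and centralizers]{Free subalgebras and centralizers in division algebras over uncountable fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Bell and Rogalski: the quotient division algebra of a countably generated noetherian domain over an uncountable algebraically closed field of characteristic $0$ is left algebraic over each of its maximal subfields, unless it contains a free algebra on two generators. We deduce this from a criterion involving centralizers, whose proof needs only linear algebra and division of polynomials. The argument works in every characteristic and gives algebraicity on both sides.
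\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Makar-Limanov \cite{ML} discovered that in characteristic $0$ there is a free algebra on two generators inside the quotient division ring of the Weyl algebra. He and Stafford conjectured that the same is true of every division ring which is not locally PI, and this has been confirmed for large classes of Ore extensions \cite{BR1, BG}. The countable counterexample to the Kurosh problem announced in \cite{OA} would rule out the conjecture in its unrestricted form. Over an uncountable field, however, Bell and Rogalski \cite{BR2} showed that a division algebra without free subalgebras must have strong algebraicity properties. The purpose of this paper is to prove their general results by a shorter and more elementary argument. Our criterion is as follows.

\begin{thm} {\upshape (Theorem~\ref{thm: main})}
\label{thm: A}
Let $k$ be an uncountable field, and let $D$ be a division $k$-algebra with no free $k$-subalgebra on two generators. If $a_1,\ldots,a_n\in D$ commute with one another, then $D$ is both left and right algebraic over their centralizer $C(a_1,\ldots,a_n;D)$.
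\end{thm}

Here an element $b$ is \emph{left algebraic} over a division subring $E$ if $1,b,b^2,\ldots$ are left linearly dependent over $E$, and $D$ is left algebraic over $E$ if all of its elements are. The same terms are used on the right. The case $n=1$ contains \cite[Theorem 1.1]{BR2}, which gives algebraicity on at least one side, and which in positive characteristic assumes that $a_1ua_1^{-1}=u+1$ has no solution. A maximal subfield is its own centralizer, so the main theorem \cite[Theorem 1.2]{BR2} follows, now with no restriction on the characteristic.

\begin{thm} {\upshape (Corollary~\ref{cor: noeth})}
\label{thm: B}
Let $k$ be an uncountable algebraically closed field, and let $A$ be a countably generated $k$-algebra which is a noetherian domain. Then its quotient division algebra $Q(A)$ contains a free $k$-algebra on two generators, or else is left and right algebraic over every maximal subfield.
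\end{thm}

The proof of Theorem~\ref{thm: A} is self-contained. For Theorem~\ref{thm: B} we quote one result, which is used for the same purpose in \cite{BR2}: the subfields of $Q(A)$ are finitely generated over $k$ \cite{Bell}. We do not revisit the application to domains of GK-dimension less than $3$ in \cite[Section 6]{BR2}, which rests on additional growth estimates.

The argument turns on the equation $cu-uc'=1$ in the unknown $u$. A linear relation among products of resolvents $(s-c_i)^{-1}$ produces a solution to such an equation (Proposition~\ref{prop: free}). On the other hand, if $t$ is a central indeterminate and $au-u(b+t)=1$, then the denominator of $u$, expanded in powers of $b+t$, is itself an algebraic equation for $a$ over the centralizer of $b$ (Lemma~\ref{lem: equation}). These two observations take the place of the Laurent series analysis in \cite[Section 4]{BR2}, of the freeness criterion \cite[Theorem 2.3]{BR1} used there, and of Makar-Limanov's theorem, on which that criterion depends. Since we find our indeterminates inside $k$, we never have to specialize a free subalgebra from $D(t)$ to $D$. Finally, a dimension count (Lemma~\ref{lem: commuting}) treats $a_1,\ldots,a_n$ simultaneously. It replaces the bimodule lemma, the transitivity lemma, and the induction of \cite[Sections 3 and 5]{BR2}.

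Several of our devices come from earlier work. The shortening of a relation among words, taken modulo polynomials, in Proposition~\ref{prop: free} is modelled on \cite[Theorem 2.2]{BR1}, which in turn follows \cite{ML}. That freeness does not depend on the central subfield is due to Makar-Limanov and Malcolmson \cite[Lemma 1]{MM}; we check the case we need with a Capelli polynomial. Counting arguments like Lemma~\ref{lem: count} are standard when the center is uncountable (compare \cite{ML2, Ch}). Monic denominators of least degree and Artin's shortest relation argument are classical, and appear in \cite[Lemmas 2.8 and 4.2]{BR2}. The parameter which interchanges two elements in the proof of Theorem~\ref{thm: main} was suggested by \cite[Lemma 3.4]{BR2}. The equation $cu-uc'=d$ over a division ring was studied by Johnson \cite{Jo} and Cohn \cite{Co}; see \cite{We} for its relation to factorizations of quadratic polynomials.

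\section{Free subalgebras and central indeterminates}

In this section, we construct a free subalgebra from four elements for which certain linear equations have no solution. For the rest of the paper, $k$ is an uncountable field and $D$ is a division algebra over $k$. Division subrings of $D$ are not required to contain $k$.

Given a division subring $F$, we call $t\in k$ an \emph{indeterminate over $F$} if it is not a root of any nonzero polynomial with coefficients in $F$. In this case $F[t]\subseteq D$ is a polynomial ring in a central variable, and hence a principal left and right ideal domain. The division subring $F(t)$ that it generates consists of the fractions $pq^{-1}$ with $p,q\in F[t]$ and $q\neq 0$. Any finite set of such fractions has a common right denominator, and $\deg(pq^{-1}):=\deg p-\deg q$ defines a homomorphism $F(t)^{\times}\to\mathbb{Z}$. If $F$ is countable, then so is $F(t)$.

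\begin{prop}
\label{prop: free}
Let $F$ be a countable division subring of $D$, and let $c_0,c_1,c_2,c_3\in F$ be pairwise nonconjugate in $F$. Suppose that none of the six equations
\[
c_0u-uc_i=1,\qquad c_iu-uc_0=1\qquad (i=1,2,3)
\]
has a solution $u\in F$. Then $D$ contains a free $k$-algebra on two generators.
\end{prop}

The uncountability of $k$ enters through the following lemma.

\begin{lem}
\label{lem: count}
If $F$ is a countable division subring of $D$, then $k$ contains an indeterminate over $F$.
\end{lem}

\begin{proof}
A nonzero polynomial over $F$ has finitely many roots in $k$, as one sees by applying a $k$-linear map $D\to k$ which does not kill its leading coefficient. There are only countably many such polynomials, so their roots do not exhaust $k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: free}]
Choose an indeterminate $s\in k$ over $F$ and put $X_i:=(s-c_i)^{-1}$. Let $W$ be the set of nonempty words in $X_0,\ldots,X_3$ in which exactly one of any two adjacent letters is $X_0$. We well-order $W$ first by length and then lexicographically. If $w=X_jw'$, where $w'$ may be the empty word $1$, we write $c(w):=c_j$, so that
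\begin{equation}
\label{eq: shift}
sw=c(w)w+w'.
\end{equation}

We claim that no nontrivial left $F$-linear combination $f=\sum_{w\in W}d_ww$ lies in $F[s]$. Otherwise, choose such an $f$ whose largest word $v$ is as small as possible, and scale it so that $d_v=1$. Let $X_i$ be the first letter of $v$, and set $d_w:=0$ for words $w\notin W$. By \eqref{eq: shift},
\[
(s-c_i)f\ \equiv\ \sum_{w\in W}\Big(d_wc(w)-c_id_w+\sum_{j=0}^3 d_{X_jw}\Big)w \pmod{F[s]}.
\]
The sum on the right lies in $F[s]$ and involves no word larger than $v$, and the coefficient of $v$ in it is $c_i-c_i=0$. By minimality all of its coefficients vanish, that is,
\begin{equation}
\label{eq: coeff}
c_id_w-d_wc(w)=\sum_{j=0}^3 d_{X_jw}\qquad\text{for all } w\in W.
\end{equation}
When $w$ has the same length as $v$, the right side of \eqref{eq: coeff} is $0$. As the $c_j$ are pairwise nonconjugate, every word of this length which occurs in $f$ must begin with $X_i$. If $v$ has length one, this means that $f=X_i$, which is not in $F[s]$. So $v=X_iw$ with $w\in W$, and for this $w$ equation \eqref{eq: coeff} reads $c_id_w-d_wc(w)=1$. This solves one of the six equations, a contradiction. The claim follows.

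Now put $x_i:=X_0X_i$ for $i=1,2,3$. If distinct words $w_1,\ldots,w_m$ in $x_1,x_2$ were linearly dependent over $k$, then we would have
\[
\sum_{\pi\in S_m}\operatorname{sgn}(\pi)\,w_{\pi(1)}x_3\,w_{\pi(2)}x_3\cdots w_{\pi(m)}x_3=0,
\]
because the left side is an alternating $k$-multilinear function of $w_1,\ldots,w_m$. But it is also a combination of $m!$ distinct words of $W$ with coefficients $\pm1$, contrary to the claim. Hence $x_1$ and $x_2$ generate a free $k$-algebra.
\end{proof}

\section{Two lemmas on algebraic elements}

Our first lemma shows what the conditions of Proposition~\ref{prop: free} mean for a pair of elements, one of which has been shifted by an indeterminate.

\begin{lem}
\label{lem: equation}
Let $F$ be a division subring of $D$, let $a,b\in F$, and let $t\in k$ be an indeterminate over $F$.
\begin{enumerate}
\item The equation $au-u(b+t)=0$ has no nonzero solution in $F(t)$.
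\item If $au-u(b+t)=1$ has a solution in $F(t)$, then $a$ is right algebraic over $C(b;F)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1). If $u\neq0$, then $u(b+t)$ has degree $\deg u+1$, while $au$ is zero or has degree $\deg u$.

(2). Let $u$ be a solution, and let $r$ be a monic polynomial of least degree in the nonzero right ideal $I:=\{q\in F[t] \mid uq\in F[t]\}$. Since $ubr=(a-t)ur-r$, we have $br\in I$. Then $br-rb$ is an element of $I$ of smaller degree than $r$, so it is zero. Thus $r\in E[t]$, where $E:=C(b;F)$.

Put $p:=ur\in F[t]$ and $z:=b+t$. As $r$ commutes with $z$, multiplying $au-uz=1$ on the right by $r$ gives
\[
ap-pz=r.
\]
Each $z^i$ is a monic polynomial of degree $i$ in $E[t]$, so the powers of $z$ form a left basis both of $F[t]$ over $F$ and of $E[t]$ over $E$. Write $p=\sum p_iz^i$ and $r=\sum e_iz^i$, with $p_i\in F$ and with $e_i\in E$ not all zero. Then $e_i=ap_i-p_{i-1}$, where $p_{-1}:=0$, and therefore
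\[
\sum_{i\ge0} a^ie_i=\sum_{i\ge0}\big(a^{i+1}p_i-a^ip_{i-1}\big)=0. \qedhere
\]
\end{proof}

We will use algebraicity in a form which does not mention centralizers, and which can therefore be specialized. Say that an ordered pair $(a,b)$ of elements of $D$ has \emph{finite rank} if there are $e_0,\ldots,e_N\in D$, not all zero, such that
\begin{equation}
\label{eq: rank}
\sum_{i=0}^N a^ib^je_i=0\qquad\text{for all } j\ge0.
\end{equation}

\begin{lem}
\label{lem: commuting}
Let $a_1,\ldots,a_n\in D$ commute with one another, and let $b\in D$. If every pair $(a_\ell,b)$ has finite rank, then $b$ is left algebraic over $C(a_1,\ldots,a_n;D)$.
\end{lem}

\begin{proof}
Let $S$ be the set of monomials in $a_1,\ldots,a_n$, including $1$. For $v\in S$, consider the vector $\rho(v):=(v,vb,vb^2,\ldots)$ in the right $D$-vector space of sequences in $D$. Take a relation \eqref{eq: rank} for $(a_\ell,b)$ with $e_N\neq0$. Multiplying it on the left by $v$ shows that $\rho(va_\ell^N)\in\sum_{i<N}\rho(va_\ell^i)D$. Since the $a_\ell$ commute, we can lower any large exponent of a monomial in this way. Hence $\rho(S)$ lies in the right span of finitely many vectors $\rho(v_1),\ldots,\rho(v_m)$.

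The $m+1$ vectors $(v_1b^j,\ldots,v_mb^j)\in D^m$, for $0\le j\le m$, are left linearly dependent. So there are $d_0,\ldots,d_m\in D$, not all zero, with $\sum_jd_jvb^j=0$ for $v=v_1,\ldots,v_m$. This sum is a right $D$-linear function of $\rho(v)$, and so
\begin{equation}
\label{eq: left}
\sum_j d_jvb^j=0\qquad\text{for all } v\in S.
\end{equation}
Among all nontrivial relations \eqref{eq: left}, take one with the fewest nonzero coefficients, and scale it on the left so that one coefficient is $1$. Replacing $v$ by $a_\ell v$ and subtracting $a_\ell$ times \eqref{eq: left}, we get $\sum_j(d_ja_\ell-a_\ell d_j)vb^j=0$ for all $v\in S$. This relation is shorter, hence trivial. Thus every $d_j$ commutes with every $a_\ell$, and taking $v=1$ in \eqref{eq: left} finishes the proof.
\end{proof}

\section{The centralizer criterion}

We now combine these results. Applied directly to $a$ and $b$, Proposition~\ref{prop: free} and Lemma~\ref{lem: equation} would show that one of $(a,b)$ and $(b,a)$ has finite rank, without telling us which. We therefore apply them to a one-parameter family of pairs passing through both.

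\begin{thm}
\label{thm: main}
Let $k$ be an uncountable field, and let $D$ be a division $k$-algebra with no free $k$-subalgebra on two generators. If $a_1,\ldots,a_n\in D$ commute with one another, then $D$ is both left and right algebraic over $C(a_1,\ldots,a_n;D)$.
\end{thm}

\begin{proof}
The hypotheses also hold in the opposite ring of $D$, so it is enough to prove left algebraicity. By Lemma~\ref{lem: commuting}, we need only show that every pair $(a,b)$ in $D$ has finite rank.

Choose distinct $\lambda_0,\ldots,\lambda_3\in k$, and let $F_0$ be the countable division subring generated by $a$, $b$, and the $\lambda_i$. By Lemma~\ref{lem: count}, $k$ contains an indeterminate $\alpha$ over $F_0$ and an indeterminate $t$ over $F_1:=F_0(\alpha)$. Put
\[
a':=(1-\alpha)a+\alpha b,\qquad b':=\alpha a+(1-\alpha)b,
\]
and let $c_i:=g_i+\lambda_it\in F:=F_1(t)$, where $g_0:=a'$ and $g_1=g_2=g_3:=b'$. For $i\neq j$ we have
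\[
c_iu-uc_j=g_iu-u\big(g_j+(\lambda_j-\lambda_i)t\big),
\]
and $(\lambda_j-\lambda_i)t$ is an indeterminate over $F_1$ which generates $F$ over $F_1$. Lemma~\ref{lem: equation}(1) shows that the $c_i$ are pairwise nonconjugate in $F$. Since $D$ has no free subalgebra on two generators, one of the six equations of Proposition~\ref{prop: free} has a solution in $F$. By Lemma~\ref{lem: equation}(2), either $a'$ is right algebraic over $C(b';F_1)$, or $b'$ is right algebraic over $C(a';F_1)$. Replacing $\alpha$ by $1-\alpha$ interchanges $a'$ and $b'$ without changing $F_1$, so we may assume the former.

Thus $\sum_i(a')^ie_i=0$ for some $e_i\in F_1$ which commute with $b'$ and are not all zero. It follows that
\[
\sum_i(a')^i(b')^je_i=0\qquad\text{for all } j\ge0.
\]
These last equations remain true if all the $e_i$ are multiplied on the right by one nonzero element of $F_1$. So we may take the $e_i$ in them to lie in $F_0[\alpha]$ and not all to be divisible by $\alpha$. The homomorphism $F_0[\alpha]\to F_0$ with $\alpha\mapsto0$ sends $a'$ to $a$ and $b'$ to $b$, and it turns these equations into a nontrivial relation \eqref{eq: rank}.
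\end{proof}

The theorem also contains the criterion for skew extensions in \cite[Theorem 4.4]{BR2}. We record this, although it is not needed for Theorem~\ref{thm: B}.

\begin{cor}
Let $\sigma$ be a $k$-automorphism of $D$ with fixed division ring $E$. If the quotient division ring $D(x;\sigma)$ of $D[x;\sigma]$ has no free $k$-subalgebra on two generators, then $D$ is left and right algebraic over $E$.
\end{cor}

\begin{proof}
Let $b\in D$. Theorem~\ref{thm: main}, applied to $D(x;\sigma)$, gives a nontrivial relation $\sum_jf_jb^j=0$ in which each $f_j$ commutes with $x$. In the skew Laurent series ring $D((x;\sigma))$ we then have $f_j=\sum_mx^me_{jm}$ with $e_{jm}\in E$. Hence $\sum_je_{jm}b^j=0$ for every $m$, and one of these relations is nontrivial. The argument on the right is symmetric.
\end{proof}

\section{Maximal subfields and noetherian domains}

It remains to pass from centralizers to maximal subfields.

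\begin{prop}
\label{prop: max}
Let $k$ be an uncountable field, and let $D$ be a division $k$-algebra with no free $k$-subalgebra on two generators. Then $D$ is left and right algebraic over every maximal subfield $K$ which is a finitely generated field extension of $k$.
\end{prop}

\begin{proof}
Write $K=k(a_1,\ldots,a_n)$. By maximality, $K=C(K;D)=C(a_1,\ldots,a_n;D)$, so Theorem~\ref{thm: main} applies.
\end{proof}

\begin{cor}
\label{cor: noeth}
Let $k$ be an uncountable algebraically closed field, and let $A$ be a countably generated $k$-algebra which is a noetherian domain. Then $Q(A)$ contains a free $k$-algebra on two generators, or else is left and right algebraic over every maximal subfield.
\end{cor}

\begin{proof}
Bell \cite[Corollary 1.3]{Bell} proved that if $A$ is a countably generated left noetherian domain over an uncountable algebraically closed field $k$, then every subfield of $Q(A)$ containing $k$ is a finitely generated extension of $k$. Every maximal subfield contains $k$, so the result follows from Proposition~\ref{prop: max}.
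\end{proof}

\end{document}
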